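\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Classification of self-affine sponges]{On the quasi-Lipschitz classification of self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Bedford--McMullen sponges satisfying the very strong separation condition up to quasi-Lipschitz equivalence, in every dimension and for arbitrary bases. The complete invariant is read off from a prime factorisation of the digit set. We also show that two such sponges are equivalent as soon as they embed into each other with bi-H\"older exponents arbitrarily close to one. In the plane, it follows that two separated carpets are quasi-Lipschitz equivalent if and only if they have the same intermediate dimensions.
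\end{abstract}

\maketitle

\section{Introduction}

A basic problem of fractal geometry is to decide when two sets are metrically the same. Bi-Lipschitz maps preserve dimension, but Falconer and Marsh \cite{FM2} showed that there are arithmetic obstructions to bi-Lipschitz equivalence already among self-similar Cantor sets of equal dimension. They also found, for these sets and for a class of quasi-circles \cite{FM1}, that dimension becomes a complete invariant if one allows an arbitrarily small loss in the H\"older exponent.

Xi \cite{X} expressed this in terms of a single map. A homeomorphism $\varphi\colon X\to Y$ of compact metric spaces is \emph{quasi-Lipschitz} if
$$
\frac{\log d(\varphi(x),\varphi(y))}{\log d(x,y)}\to1\quad\text{uniformly as }d(x,y)\to0.
$$
Equivalently, $\varphi$ and $\varphi^{-1}$ are $\eta$-H\"older for every $\eta<1$. If such a map exists, we call $X$ and $Y$ \emph{quasi-Lipschitz equivalent} and write $X\sim Y$.

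\begin{thm*}[\cite{X}]
Two self-conformal sets with the strong separation condition are quasi-Lipschitz equivalent if and only if they have the same Hausdorff dimension.
\end{thm*}

Wang and Xi \cite{WX} extended this to uniformly disconnected Ahlfors--David regular sets, and L\"u, Lou, Wen and Xi \cite{LLWX} classified uniformly disconnected homogeneous sets. In all these results, balls of equal radius have comparable covering numbers at every smaller scale.

This homogeneity fails for the simplest self-affine sets, the carpets of Bedford \cite{B} and McMullen \cite{M} and their higher dimensional versions, the sponges of Kenyon and Peres \cite{KP}. Their Hausdorff and box dimensions are usually different, and both are preserved by quasi-Lipschitz maps. What takes the place of dimension in the classification of these sets?

Earlier work has concentrated on bi-Lipschitz maps between carpets. Li, Li and Miao \cite{LLM} proved, under a separation condition, that carpets on the same grid with the same sequence of fibre sizes are bi-Lipschitz equivalent. Yang and Zhang \cite{YZ} classified the totally disconnected carpets on a fixed grid which have a vacant row and uniform fibres. For non-uniform fibres, Rao, Yang and Zhang \cite{RYZ} showed that the multifractal spectrum of the uniform Bernoulli measure is a bi-Lipschitz invariant of totally disconnected carpets on a fixed grid, and that it is not a complete one. Banaji and Kolossv\'ary \cite{BK} computed the intermediate dimensions of carpets and related them to this spectrum. The intermediate dimensions are quasi-Lipschitz invariants, so their equality is a necessary condition for equivalence. As far as we know, its sufficiency has been open, and no complete invariant has been proposed in higher dimensions.

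In this paper we solve the classification problem for separated sponges of any dimension. We factorise the digit set into primes, which are irreducible polynomials attached to the contraction rates. Roughly speaking, a quasi-Lipschitz map can move each prime between scales independently of the others, and it can exchange constant primes of equal total dimension, but it can do nothing else.

\section{Results}

Let $2\le n_1\le\dots\le n_d$ be integers and let $D\subseteq\prod_{r=1}^d\{0,\ldots,n_r-1\}$ have at least two elements. The \emph{sponge} with digit set $D$ is the image $K$ of the coding map
$$
\Pi\colon D^\N\to\R^d,\qquad \Pi(x)=\sum_{k=1}^\infty\left(x_{k,1}n_1^{-k},\ldots,x_{k,d}n_d^{-k}\right).
$$
We say that $K$ is \emph{separated} if $|a_r-b_r|\ge2$ whenever $a,b\in D$ are distinct and $r$ is the first coordinate in which they differ. This is the very strong separation condition of Olsen \cite{O}.

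\subsection{Trees and their divisors}

By a \emph{tree} we mean a finite non-empty ultrametric space of diameter less than one, and we write its metric as $e^{-a\wedge b}$. The finite values of $a\wedge b$ are the \emph{levels} of the tree. The classes of the equivalence relation $a\wedge b>t$ are its \emph{$t$-classes}. We regard the digit set of a sponge as a tree by putting
\begin{equation}\label{eq:digit}
a\wedge b=\min\{\log n_r:a_r\ne b_r\}.
\end{equation}

Products carry the maximum metric. For $u>0$, the \emph{dilate} $uT$ is obtained from $T$ by multiplying $\wedge$ by $u$. If all levels of $T_1,\ldots,T_M$ exceed $t$, their \emph{join at level $t$} is their disjoint union, with $a\wedge b=t$ for points in different pieces. A tree with no level below $t$ is the join of its $t$-classes. We denote the join of $N$ points at level $t$ by $[N]_t$.

Let us call a non-zero polynomial \emph{positive} if it has no negative coefficient. We define primes recursively, and to each prime $\sigma$ we attach a variable $z_\sigma$. A \emph{prime of level $t>0$} is a pair $\pi=(t,f)$, where $f$ is an irreducible element of $\Z[z_{\sigma_1},\ldots,z_{\sigma_n}]$ for some $n\ge0$ and some previously constructed primes $\sigma_j$ of levels greater than $t$, and
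\begin{itemize}
\item $f$ is not one of the variables,
\item $f>0$ on $(0,\infty)^n$,
\item $f$ divides a positive polynomial.
\end{itemize}
The recursion starts with the \emph{constant primes} $(t,p)$, where $p$ is a prime number. The dilate $u\pi$ is obtained by multiplying $t$ by $u$ and replacing each $z_\sigma$ by $z_{u\sigma}$.

For a formal sum $E=\sum e_\sigma\sigma$ with non-negative integer coefficients, write $z^E=\prod z_\sigma^{e_\sigma}$. The \emph{divisor} of a tree is the formal sum defined as follows. The divisor of a point is $0$. If $T$ is the join of $T_1,\ldots,T_M$ at level $t$, factorise
\begin{equation}\label{eq:poly}
\sum_{i=1}^Mz^{\dv T_i}=z^E\prod_ff^{\nu_f}
\end{equation}
over $\Z$ into a monomial and irreducible factors $f$ which are not variables, and put
$$
\dv T=E+\sum_f\nu_f\cdot(t,f).
$$
No factor vanishes when all variables are positive, so the signs can be chosen to make each $(t,f)$ a prime. We write $\nu_T(\pi)$ for the coefficient of $\pi$ in $\dv T$.

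\subsection{Classification of sponges}

For a tree $T$ and a prime $\pi$ of level $1$, let
\begin{equation}\label{eq:inv}
w_T(\pi)=\sum_{t>0}\frac{\nu_T(t\pi)}{t},\qquad \kappa(T)=\sum_pw_T(1,p)\log p.
\end{equation}
Both sums are finite, and only finitely many of the \emph{weights} $w_T(\pi)$ are non-zero. Our main result is the following. The two sponges may have different bases and lie in spaces of different dimensions.

\begin{thm}\label{thm:main}
Let $K$ and $K'$ be separated sponges with digit sets $D$ and $D'$. The following are equivalent.
\begin{enumerate}[(a)]
\item $K$ and $K'$ are quasi-Lipschitz equivalent.
\item For every $\eta<1$, each of the two sets embeds into the other by a map which is $\eta$-H\"older together with its inverse.
\item $\kappa(D)=\kappa(D')$, and $w_D(\pi)=w_{D'}(\pi)$ for every non-constant prime $\pi$ of level $1$.
\end{enumerate}
\end{thm}

If $n_1=\dots=n_d$, then all primes of $D$ are constant and $\kappa(D)$ is the dimension of $K$, in agreement with Xi's theorem. Separation is used only to know that the coding map is bi-Lipschitz (Lemma~\ref{lem:coding}). Some assumption of this kind is needed, since the tree does not record which pieces of $K$ touch. We do not classify sponges with touching pieces.

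The Cartesian product of two separated sponges is a separated sponge after a reordering of the coordinates, and the invariants \eqref{eq:inv} are additive under products. This gives cancellation and uniqueness of roots.

\begin{cor}\label{cor:cancel}
Let $K,K',L$ be separated sponges. If $K\times L\sim K'\times L$, or if $K^j\sim(K')^j$ for some $j\ge1$, then $K\sim K'$.
\end{cor}

\subsection{Carpets}

A \emph{carpet} is a sponge with $d=2$ and bases $m=n_1<n_2=n$. Let $N_1,\ldots,N_M$ be the sizes of the non-empty fibres of $D$ over the first coordinate. The fibres are \emph{uniform} if these numbers are all equal. Put
$$
\gamma=\frac{\log n}{\log m},\qquad P_K(s)=\frac{1}{\log m}\log\sum_{j=1}^MN_j^s.
$$
By \cite{B,M}, we have $\dim_HK=P_K(1/\gamma)$, and $\dim_HK=\dim_BK$ exactly when the fibres are uniform. We write $\dim_\theta K$, $0\le\theta\le1$, for the intermediate dimensions of Falconer, Fraser and Kempton \cite{FFK}. They equal $\dim_HK$ at $\theta=0$ and $\dim_BK$ at $\theta=1$.

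\begin{thm}\label{thm:carpet}
Two separated carpets $K,K'$ are quasi-Lipschitz equivalent if and only if $\dim_\theta K=\dim_\theta K'$ for every $\theta\in[0,1]$. If both have non-uniform fibres, this happens exactly when
\begin{equation}\label{eq:carpet}
\gamma=\gamma',\qquad\dim_HK=\dim_HK',\qquad P_K-P_{K'}\text{ is affine}.
\end{equation}
\end{thm}

Thus the necessary condition provided by \cite{BK} is sufficient. For carpets on the same grid, \eqref{eq:carpet} is a restatement of the condition in \cite{RYZ} for the uniform Bernoulli measures to have the same multifractal spectrum.

\subsection{Examples}

\begin{ex}
Rao, Yang and Zhang \cite[Example~1.2]{RYZ} give two separated carpets with bases $8$ and $27$ and fibre sizes $(3,6)$ and $(1,1,2,2)$, and they prove that these are not bi-Lipschitz equivalent. Write $z_p$ for the variable of the prime $(\log27,p)$. The polynomials \eqref{eq:poly} are
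$$
z_3(1+z_2)\quad\text{and}\quad2(1+z_2).
$$
The non-constant primes agree, and the values of $\kappa$ are $\log3/\log27=1/3$ and $\log2/\log8=1/3$. Hence the carpets are quasi-Lipschitz equivalent. In particular, the maps in our theorems cannot in general be taken bi-Lipschitz.
\end{ex}

\begin{ex}\label{ex:virtual}
Let $n_1<n_2<n_3$ and $t_r=\log n_r$. Suppose that $D$ has two slices over the first coordinate, with fibre sizes $(1,2)$ and $(1,8)$. Write $z$ for the variable of $(t_3,2)$, and let $\sigma=(t_2,1+z)$ and $\tau=(t_2,1-z+z^2)$. The slices have divisors $\sigma$ and $\sigma+\tau$, so
$$
\dv D=\sigma+(t_1,1+z_\tau).
$$
Neither $\tau$ nor $(t_1,1+z_\tau)$ is the divisor of a tree. So the factorisation into primes need not come from a decomposition of $D$ into a Cartesian product.
\end{ex}

\subsection*{Structure of paper}
Section~\ref{sec:trees} contains the algebraic properties of divisors. We prove the implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:main} in Section~\ref{sec:inv}, and the implication (c)$\Rightarrow$(a) in Section~\ref{sec:constr}. These two sections can be read in either order. Theorem~\ref{thm:carpet} is deduced in Section~\ref{sec:carpet}.

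\section{Factorisation of trees}\label{sec:trees}

From now on, a \emph{product} is a finite or countable product of trees such that, for each $t$, only finitely many factors have a level at most $t$. It is a compact ultrametric space with $x\wedge y=\min_i(x_i\wedge y_i)$. Its divisor is the sum of the divisors of its factors, and every prime has a finite coefficient in this sum. We write $\cong$ for isometry. For a tree $T$, let
$$
X_T=\prod_{k=1}^\infty kT.
$$

\begin{lem}\label{lem:coding}
If $K$ is a separated sponge, then $\Pi\colon X_D\to K$ is bi-Lipschitz.
\end{lem}

\begin{proof}
Let $x\ne y$, and let $k_r\le\infty$ be the first $k$ with $x_{k,r}\ne y_{k,r}$. By \eqref{eq:digit}, the distance of $x$ and $y$ is $\max_rn_r^{-k_r}$. The $r$th coordinates of $\Pi(x)$ and $\Pi(y)$ differ by at most $n_r^{1-k_r}$, which gives the upper bound.

Take the least $r$ attaining the maximum. For $r'<r$ we have $n_{r'}\le n_r$, and hence $k_{r'}>k_r$. So the digits $x_{k_r}$ and $y_{k_r}$ first differ in coordinate $r$, and there they differ by at least $2$. The later digits contribute at most $n_r^{-k_r}$. Thus $|\Pi(x)-\Pi(y)|\ge n_r^{-k_r}$.
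\end{proof}

\begin{lem}\label{lem:div}
For trees $T,U$ we have $\dv(T\times U)=\dv T+\dv U$. Two products with the same divisor are isometric.
\end{lem}

\begin{proof}
Let $t$ be the least level of $T\times U$. Its $t$-classes are the products of those of $T$ and $U$. By induction on the number of levels, the polynomial \eqref{eq:poly} of $T\times U$ is therefore the product of those of $T$ and $U$. This proves the first claim.

Let $\dv X=\dv Y$, and let $t$ be the least level occurring in $X$ or $Y$. Write $X=A\times X'$ and $Y=B\times Y'$, where the trees $A$ and $B$ collect the factors having the level $t$. The divisors of $A$ and $B$ contain the same primes of level $t$, with the same multiplicities. So their polynomials \eqref{eq:poly} are $z^EF$ and $z^{E'}F$ with the same $F$. Comparing the primes of higher level gives $E+\dv X'=E'+\dv Y'$.

We can thus enumerate the $t$-classes of $A$ and $B$ so that $\dv A_i-E=\dv B_i-E'$. The corresponding $t$-classes $A_i\times X'$ and $B_i\times Y'$ of $X$ and $Y$ are again products with the same divisor. Repeating the argument level by level, we obtain inclusion preserving bijections between the classes of $X$ and $Y$ at all levels. These define an isometry.
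\end{proof}

Unlike general primes, constant primes do split off as direct factors.

\begin{lem}\label{lem:const}
Every tree $T$ is isometric to $H\times A$, where $H=\prod_{t,p}[p]_t^{\nu_T(t,p)}$ and $\dv A$ contains no constant prime.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:div}, it suffices to show that $[p]_t$ is a direct factor of $T$ whenever $\nu_T(t,p)>0$. Write $T$ as the join of $T_1,\ldots,T_M$ at its least level $t_0$. If $t=t_0$, then $p$ divides every coefficient of \eqref{eq:poly}. By Lemma~\ref{lem:div}, each isometry type occurs among the $T_i$ a multiple of $p$ times, and the claim follows.

If $t>t_0$, then $(t,p)$ occurs in $E$, and hence in every $\dv T_i$. By induction, $T_i\cong[p]_t\times T_i'$. Then $T$ is the product of $[p]_t$ and the join of the $T_i'$.
\end{proof}

Next we show that every prime is a difference of divisors of trees. This rests on the following lemma, which belongs to Handelman's theory of positive polynomials \cite{H}. We include a derivation from P\'olya's theorem \cite{P}; see \cite{BSTW} for related toric statements. P\'olya's theorem says that if a real homogeneous polynomial in $y_1,\ldots,y_k$ is strictly positive on the simplex $\Delta=\{y_i\ge0,\ \sum y_i=1\}$, then its product with some power of $\sum y_i$ has no negative coefficient.

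\begin{lem}\label{lem:polya}
For every prime $(t,f)$ there is a positive polynomial $q$ over $\Z$, in the variables occurring in $f$, such that $qf$ is positive.
\end{lem}

\begin{proof}
Write $f=\sum_{i=1}^kc_iz^{a_i}$ with distinct $a_i\in\Z^n$ and $c_i\ne0$. For a face $\Phi$ of the convex hull of the $a_i$, possibly the whole hull, let $f_\Phi=\sum_{a_i\in\Phi}c_iz^{a_i}$. Choose $v\in\R^n$ such that $\langle v,\cdot\rangle$ is maximal on the hull exactly on $\Phi$. Then $f_\Phi(z)$ is a limit of positive multiples of $f(e^{sv_1}z_1,\ldots,e^{sv_n}z_n)$ as $s\to\infty$, so $f_\Phi\ge0$ on $(0,\infty)^n$. Also, $f_\Phi$ divides the part of highest $v$-degree of a positive polynomial. Hence $f_\Phi>0$ on $(0,\infty)^n$.

Call a binomial $y^\alpha-y^\beta$ a \emph{relation} if $\sum\alpha_i=\sum\beta_i$ and $\sum\alpha_ia_i=\sum\beta_ia_i$. We claim that $\ell(y)=\sum c_iy_i$ is strictly positive at every common zero $y\in\Delta$ of the relations.

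Let $I=\{i:y_i>0\}$ and let $\Phi$ be the least face containing $\{a_i:i\in I\}$. The barycentre of these points lies in the relative interior of $\Phi$. It is therefore a convex combination of all $a_i\in\Phi$ with positive rational coefficients. Clearing denominators gives a relation which forces $I=\{i:a_i\in\Phi\}$. The relations supported on $I$ say that the numbers $\log y_i$, $i\in I$, satisfy every affine dependence of the points $a_i$, $i\in I$. So $y_i=e^{c+\langle\xi,a_i\rangle}$ on $I$ for some $c$ and $\xi$, and $\ell(y)=e^cf_\Phi(e^{\xi_1},\ldots,e^{\xi_n})>0$.

By compactness, there are finitely many relations $b_j$ with no common zero in $\Delta\cap\{\ell\le0\}$. Then $\ell+C\sum b_j^2>0$ on $\Delta$ for large $C$. Make this polynomial homogeneous by multiplying $\ell$ and each $b_j^2$ by powers of $\sum y_i$, apply P\'olya's theorem, and substitute $y_i=z^{a_i}$. The relations vanish under this substitution, so $(\sum z^{a_i})^Nf$ is positive for some $N$.
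\end{proof}

For a prime $\pi=(t,f)$, let $\Lambda(\pi)$ be the union of $\{t\}$ and the sets $\Lambda(\sigma)$ for which $z_\sigma$ occurs in $f$. If $\pi$ occurs in $\dv T$, then $\Lambda(\pi)$ consists of levels of $T$.

\begin{lem}\label{lem:quot}
For every prime $\pi$ there are trees $U_\pi,V_\pi$ with levels in $\Lambda(\pi)$ such that $\pi=\dv V_\pi-\dv U_\pi$.
\end{lem}

\begin{proof}
Let $\pi=(t,f)$, assume the claim for the primes $\sigma$ whose variables occur in $f$, and take $q$ from Lemma~\ref{lem:polya}. Let $N$ be the degree of $qf$. For a monomial $z^E=\prod z_\sigma^{e_\sigma}$ of $q$ or $qf$, the tree
$$
W_E=\prod_\sigma V_\sigma^{e_\sigma}\times U_\sigma^{N-e_\sigma}
$$
has divisor $E+E_0$, where $E_0=N\sum_\sigma\dv U_\sigma$. Let $U_\pi$ be the join at level $t$ of the trees $W_E$, each repeated according to the coefficient of $z^E$ in $q$. Define $V_\pi$ in the same way from $qf$. Their polynomials \eqref{eq:poly} are $z^{E_0}q$ and $z^{E_0}qf$, which proves the claim.
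\end{proof}

We will also change levels by maps other than dilations. Let $\rho\colon\Lambda\to(0,\infty)$ be strictly increasing, where $\Lambda$ is a finite set. For a tree $T$ with levels in $\Lambda$, define $\rho T$ by composing $\wedge$ with $\rho$. For a prime $\pi=(t,f)$ with $\Lambda(\pi)\subseteq\Lambda$, define $\rho\pi$ by replacing $t$ by $\rho(t)$ and each $z_\sigma$ by $z_{\rho\sigma}$. This only renames levels and variables, so
\begin{equation}\label{eq:relabel}
\dv(\rho T)=\rho(\dv T).
\end{equation}

\section{Invariance of the weights}\label{sec:inv}

The aim of this section is the following statement.

\begin{prop}\label{prop:nec}
Let $T,T'$ be trees. Suppose that for every $\eta<1$ each of $X_T$, $X_{T'}$ embeds into the other by a map which is $\eta$-H\"older together with its inverse. Then $\kappa(T)=\kappa(T')$, and $w_T=w_{T'}$ on non-constant primes.
\end{prop}

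We look at the two spaces at finitely many scales and compare iterated moments of their covering numbers. These moments generalise the nested sums in the dimension formula of Kenyon and Peres \cite{KP}.

\subsection{Iterated moments}

Fix a set $S=\{s_1<\dots<s_J\}$ of positive numbers, and let $S_i=\{s_i,\ldots,s_J\}$ and $S_{J+1}=\emptyset$. We define convex cones $\CC_i$ of functions on the trees with levels in $S_i$. Let $\CC_{J+1}=\{0\}$. For $\psi\in\CC_{i+1}$ put
$$
\widehat\psi(T)=\log\sum_Ae^{\psi(A)},
$$
where $A$ runs over the $s_i$-classes of $T$. Let $\CC_i$ consist of the finite non-negative linear combinations of the functions $\widehat\psi$.

Each $\chi\in\CC_i$ is a linear function of the divisor. Indeed, suppose that this holds for $\psi\in\CC_{i+1}$. Evaluating \eqref{eq:poly} at $z_\sigma=e^{\psi(\sigma)}$ shows that it holds for $\widehat\psi$, with
\begin{equation}\label{eq:hat}
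\widehat\psi(s_i,f)=\log f\big((e^{\psi(\sigma)})_\sigma\big),\qquad\widehat\psi(\sigma)=\psi(\sigma)\text{ if $\sigma$ has level}>s_i.
\end{equation}
By Lemma~\ref{lem:quot}, the values of $\chi$ on the primes $\pi$ with $\Lambda(\pi)\subseteq S_i$ are determined by its values on trees. We extend $\chi$ linearly to real combinations of these primes.

\begin{lem}\label{lem:indep}
Let $f_1,\ldots,f_k\in\Z[z_1,\ldots,z_n]$ be distinct non-constant irreducible polynomials, none of them a variable, with $f_j>0$ on $(0,\infty)^n$. Let $a_1,\ldots,a_n\in\R$ be linearly independent over $\Q$. If
$$
u\mapsto\sum_jc_j\log f_j(e^{ua_1},\ldots,e^{ua_n})
$$
is affine on $[0,\infty)$ for some real numbers $c_j$, then all $c_j$ vanish.
\end{lem}

\begin{proof}
Let $\partial=\sum_la_lz_l\,\partial/\partial z_l$. The functions $e^{ua_l}$ are algebraically independent over $\R$. So differentiation in $u$ shows that the rational function $\sum_jc_j\,\partial f_j/f_j$ is constant. The $f_j$ are pairwise coprime over $\Q$, and hence over $\R$. If $c_j\ne0$, it follows that $f_j$ divides $\partial f_j$. Comparing degrees, we see that $f_j$ is an eigenvector of $\partial$. Distinct monomials have distinct eigenvalues, so $f_j$ has only one term. Being irreducible and non-constant, it is then a variable, which is a contradiction.
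\end{proof}

\begin{lem}\label{lem:sep}
Let $v=\sum c_\pi\pi$ be a finite real combination of primes with $\Lambda(\pi)\subseteq S_i$, and suppose that $\chi(v)=0$ for all $\chi\in\CC_i$. Then $c_\pi=0$ for every non-constant $\pi$, and $\sum_pc_{(t,p)}\log p=0$ for every $t$.
\end{lem}

\begin{proof}
We use downward induction on $i$, the case $i=J+1$ being empty. Let $v'$ be the part of $v$ of level greater than $s_i$. By \eqref{eq:hat},
\begin{equation}\label{eq:vanish}
\sum_fc_{(s_i,f)}\log f\big((e^{\psi(\sigma)})_\sigma\big)+\psi(v')=0\quad\text{for all }\psi\in\CC_{i+1}.
\end{equation}
Let $\sigma_1,\ldots,\sigma_n$ index the variables which occur here. The logarithms of the prime numbers are linearly independent over $\Q$. So, by the induction hypothesis, no non-zero integer combination of the $\sigma_l$ is annihilated by all of $\CC_{i+1}$. In other words, the convex set
$$
\{(\psi(\sigma_1),\ldots,\psi(\sigma_n)):\psi\in\CC_{i+1}\}
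$$
lies in no rational hyperplane through the origin. It has non-empty interior in its linear span, so it does not lie in the union of these countably many hyperplanes either. Choose $\psi$ for which the numbers $\psi(\sigma_l)$ are linearly independent over $\Q$.

Applying \eqref{eq:vanish} to $u\psi$ for $u\ge0$ and using Lemma~\ref{lem:indep}, we get $c_{(s_i,f)}=0$ for all non-constant $f$. Taking $\psi=0$ in \eqref{eq:vanish} now gives $\sum_pc_{(s_i,p)}\log p=0$. Hence $\psi(v')=0$ for all $\psi\in\CC_{i+1}$, and the induction hypothesis applies to $v'$.
\end{proof}

\subsection{Moments and embeddings}

For a product $X$, let $X|_S$ be the following tree. Its points are the $s_J$-classes of $X$. For two distinct points, $\wedge$ is the least $s_i$ for which they lie in different $s_i$-classes of $X$. This operation commutes with products. For a tree $T$ define
$$
v_S(T)=\int_0^\infty\dv\big((uT)|_S\big)\,du.
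$$
The integrand is a step function with finitely many steps, and it vanishes for large $u$. So $v_S(T)$ is a finite real combination of primes. Moreover, for $\chi\in\CC_1$ and $R\to\infty$,
\begin{equation}\label{eq:riemann}
\chi\big((R^{-1}X_T)|_S\big)=\sum_{k\ge1}\chi\big((\tfrac kRT)|_S\big)=R\,\chi(v_S(T))+O(1).
\end{equation}

\begin{lem}\label{lem:mono}
Suppose that for every $\eta<1$ there is an embedding $X_T\to X_{T'}$ which is $\eta$-H\"older together with its inverse. Then $\chi(v_S(T))\le\chi(v_S(T'))$ for all $\chi\in\CC_1$.
\end{lem}

\begin{proof}
First consider a map $Y\to Y'$ between trees with levels in $S$. Suppose that, for each $i$, it sends every $s_i$-class into an $s_i$-class, and sends at most $Q$ of them into the same one. Put $s_0=0$. We claim that for $\chi\in\CC_i$ there is $C_\chi$, depending only on $\chi$, such that
\begin{equation}\label{eq:compare}
\chi(A)\le\chi(A')+C_\chi\log Q
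\end{equation}
whenever an $s_{i-1}$-class $A$ is sent into an $s_{i-1}$-class $A'$. Indeed, if this holds for $\psi\in\CC_{i+1}$, then it holds for $\widehat\psi$ with the constant $C_\psi+1$. It is also preserved by non-negative linear combinations.

Now let $\varphi$ be an embedding with exponent $\eta$, and put $\beta=\eta^{-2}$. For large $R$ and all $s\in S$,
$$
x\wedge y>\beta Rs\ \Longrightarrow\ \varphi(x)\wedge\varphi(y)>Rs\ \Longrightarrow\ x\wedge y>Rs/\beta.
$$
For $t<t'$, a $t$-class of $X_T$ contains at most $e^{C(t'-t+1)}$ of the $t'$-classes, where $C$ depends only on $T$. This is because only $O(t'-t+1)$ factors $kT$ have a level in $(t,t']$. Hence $\varphi$ induces a map $((\beta R)^{-1}X_T)|_S\to(R^{-1}X_{T'})|_S$ as above, with $\log Q\le C((\beta-\beta^{-1})Rs_J+1)$. By \eqref{eq:riemann} and \eqref{eq:compare}, letting $R\to\infty$ gives
$$
\beta\,\chi(v_S(T))\le\chi(v_S(T'))+C_\chi C(\beta-\beta^{-1})s_J.
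$$
It remains to let $\eta\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By Lemma~\ref{lem:mono}, we may apply Lemma~\ref{lem:sep} to $v_S(T)-v_S(T')$ for any $S$. Let $\mathcal P$ be the finite set of primes of level $1$, constant or not, which have non-zero weight for $T$ or $T'$. Choose $\lambda>1$ so close to $1$ that any two distinct numbers among the levels of $T$, the levels of $T'$ and the elements of $\bigcup_{\pi\in\mathcal P}\Lambda(\pi)$ differ by a factor greater than $\lambda^2$. Let $\rho(t)$ be the least integer power of $\lambda$ which is at least $t$. Then $\rho$ is injective on the levels of every dilate of $T$ or $T'$.

Take $S=\{\lambda^j:|j|\le j_0\}$ with $j_0$ large. A prime of level $1$ can occur in the divisor of $(uT)|_S$ or of $\rho(uT)$ only if $uT$ has a level in $(\lambda^{-1},1]$. In that case all levels of $uT$ lie in $(\lambda^{-j_0},\lambda^{j_0}]$, so that $(uT)|_S=\rho(uT)$. By \eqref{eq:relabel}, the part of $v_S(T)$ of level $1$ is therefore
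$$
\sum_{\pi\in\mathcal P}\sum_t\nu_T(t\pi)\int_{1/(\lambda t)}^{1/t}\rho(ut\pi)\,du=\sum_{\pi\in\mathcal P}w_T(\pi)\int_{1/\lambda}^1\rho(u\pi)\,du.
$$
The same formula holds for $T'$.

Suppose that $\rho(u\pi)=\rho(u'\pi')$ with $\pi,\pi'\in\mathcal P$ and $u,u'\in(\lambda^{-1},1]$. Then the increasing bijection $\Lambda(\pi)\to\Lambda(\pi')$ carries $\pi$ to $\pi'$, and it moves each number by a factor less than $\lambda^2$. So it is the identity, and $\pi=\pi'$. Thus the integrals for different $\pi$ involve disjoint sets of primes.

For non-constant $\pi$, the integral is a non-zero combination of non-constant primes, and Lemma~\ref{lem:sep} gives $w_T(\pi)=w_{T'}(\pi)$. For $\pi=(1,p)$ it equals $(1-\lambda^{-1})\pi$, and Lemma~\ref{lem:sep} gives $\kappa(T)=\kappa(T')$.
\end{proof}

\section{Construction of the equivalence}\label{sec:constr}

If the weights of two trees agree, then after a small change of levels the corresponding products have almost the same non-constant primes. The main difficulty is to dispose of the remainder. We do this by showing that $X_T$ absorbs any sufficiently sparse factor.

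We use two elementary facts. First, $X\sim X'$ and $Y\sim Y'$ imply $X\times Y\sim X'\times Y'$. Second, if each level $t$ of each factor of a product is changed to $(1+o(1))t$, uniformly as $t\to\infty$, then the identity map is quasi-Lipschitz. The analogous observation for permutations of coordinates is used in \cite[Lemma~5.1]{BRS}. In particular, collecting the factors with $i^2\le k<(i+1)^2$ gives
\begin{equation}\label{eq:blocks}
X_T\sim\prod_{i\ge1}i^2\big(T^{2i+1}\big).
\end{equation}

\subsection{Coding of fibres}

Let $B$ be a product, possibly a single point, and let $0<\tau_1\le\tau_2\le\cdots$ tend to infinity. Consider the pairs $(b,y)$, where $b\in B$ and $y=(y_n)_{n\ge1}$ is a sequence of \emph{choices} $y_n\in\{1,\ldots,N_n\}$. Here the number of options $N_n=N_n(b,y)\ge1$ may depend on $y_1,\ldots,y_{n-1}$ and on the $\tau_n$-class of $b$, but on nothing else. We call the set $Z$ of these pairs, with
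$$
(b,y)\wedge(b',y')=\min\big(\{b\wedge b'\}\cup\{\tau_n:y_n\ne y_n'\}\big),
$$
a \emph{space over $B$}.

Let $g(t)=ct^\alpha(\log(1+t))^\beta$, where $c,\alpha>0$ and $\beta\ge0$. Put $H_g=\prod_{j\ge1}[2]_{g^{-1}(j)}$.

\begin{lem}\label{lem:prefix}
Let $Z$ be a space over $B$. Suppose that, as $t\to\infty$,
$$
\#\{n:\tau_n\le t\}=o(g(t))\quad\text{and}\quad\sum_{\tau_n\le t}\log_2N_n=(1+o(1))g(t)
$$
uniformly on $Z$. Then $Z\sim B\times H_g$.
\end{lem}

\begin{proof}
For each $N\ge1$ fix a complete binary prefix code with $N$ words, each of length $\lfloor\log_2N\rfloor$ or $\lceil\log_2N\rceil$. Thus every infinite binary sequence begins with exactly one of these words. For $N=1$ the code consists of the empty word. Encode $y_n$ by the code of size $N_n$, and let $\omega(b,y)$ be the concatenation of the resulting words.

The choices with $\tau_n\le t$ use $\ell(t)=(1+o(1))g(t)$ bits, uniformly on $Z$. In particular, $\omega(b,y)$ is infinite. For fixed $b$, every binary sequence is decoded successively and in a unique way. Hence $\Phi(b,y)=(b,\omega(b,y))$ is a bijection from $Z$ onto $B\times H_g$.

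Fix $0<\varepsilon<1$. For large $t$ we have $g((1-\varepsilon)t)\le\ell(t)\le g((1+\varepsilon)t)$ everywhere on $Z$. Let $x,x'\in Z$. If $x\wedge x'>t$, then the two points have the same $N_n$ and $y_n$ for $\tau_n\le t$. So their first $\ell(t)$ bits agree, and $\Phi(x)\wedge\Phi(x')>(1-\varepsilon)t$.

Conversely, if $\Phi(x)\wedge\Phi(x')>(1+\varepsilon)t$, then the base points lie in the same $t$-class and the first $\ell(t)$ bits agree. Successive decoding gives the same $y_n$ for $\tau_n\le t$, so $x\wedge x'>t$. Thus $\Phi$ is quasi-Lipschitz.
\end{proof}

\begin{cor}\label{cor:homog}
Let $H,H'$ be finite products of trees of the form $[p]_t$. If $\kappa(H)=\kappa(H')$, then $X_H\sim X_{H'}$.
\end{cor}

\begin{proof}
If the common value $\kappa$ is zero, both spaces are points. Otherwise, \eqref{eq:blocks} replaces $X_H$ by the product of the trees $[p^{2i+1}]_{i^2t}$, where $i\ge1$ and $[p]_t$ runs over the factors of $H$. This is a space over a point, with one choice for each factor. Up to level $R$ there are $O(\sqrt R)$ choices, and the sum of $\log_2N_n$ over them is $\kappa R/\log2+O(\sqrt R)$. So Lemma~\ref{lem:prefix} applies to both spaces with $g(R)=\kappa R/\log2$.
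\end{proof}

\subsection{Absorption of sparse factors}

We call a product \emph{sparse} if its factors have bounded cardinality and only $O(\sqrt t)$ of them have a level at most $t$, as $t\to\infty$.

\begin{prop}\label{prop:absorb}
If $T$ is a tree with at least two points and $U$ is sparse, then $X_T\times U\sim X_T$.
\end{prop}

\begin{proof}
We extract from each block $T^L$ a choice among about $L$ options, which affects only one of the $L$ coordinates at the later levels. The $\log L$ bits obtained in this way dominate the bounded contributions of that coordinate and of $U$.

Write $T$ as the join of $T_1,\ldots,T_M$ at its least level $t_0$, so that $M\ge2$. Let $L\ge3$. The $t_0$-classes of $T^L$ are the trees $T_{\mathbf a}=T_{a_1}\times\dots\times T_{a_L}$, indexed by the words $\mathbf a\in\{1,\ldots,M\}^L$. Sort the non-constant words into families according to the number of occurrences of each letter. Every family has at least $L$ members.

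For each letter $a$, add the constant word $a\cdots a$ to one family in which $a$ occurs $L-1$ times. Since $L\ge3$, no family receives two constant words. Thus every family has a multiset of $L-1$ letters which is contained in each of its words. Finally, split every family into groups $G$ with $L\le\#G<2L$.

For a group $G$, let $W_G$ be the product of the trees $T_a$ over its common multiset. For each $\mathbf a\in G$, a permutation of the factors gives an isometry
\begin{equation}\label{eq:extra}
T_{\mathbf a}\cong W_G\times T_{e(\mathbf a)},
\end{equation}
where $e(\mathbf a)$ is the remaining letter. Let $B_L$ be the join of all the $W_G$ at level $t_0$, and put $B=\prod_{i\ge1}i^2B_{2i+1}$.

We claim that $Z=U\times\prod_ii^2(T^{2i+1})$ is a space over $B$. By \eqref{eq:extra}, a point of the $i$th block is described by
\begin{itemize}
\item a point $b_i\in i^2B_{2i+1}$, whose $i^2t_0$-class determines a group $G$;
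\item the choice of $\mathbf a\in G$, made at level $i^2t_0$;
\item for each level $s>t_0$ of $T$, the choice of an $s$-class of $T_{e(\mathbf a)}$ inside the class already chosen, made at level $i^2s$.
\end{itemize}
A point of a factor of $U$ is likewise described by one choice at each level of that factor. We list all the choices in the order of their levels. Two points of $Z$ lie in the same $t$-class exactly when their base points do and all their choices up to level $t$ agree. This proves the claim.

There are $O(\sqrt t)$ choices up to level $t$. The choice of $\mathbf a$ in the $i$th block has between $2i+1$ and $4i+2$ options, and all other choices have boundedly many. Therefore, uniformly on $Z$,
$$
\sum_{\tau_n\le t}\log_2N_n=\sum_{i^2t_0\le t}\log_2(2i+1)+O(\sqrt t)=(1+o(1))g(t),
$$
where $g(t)=\frac12\sqrt{t/t_0}\,\log_2(1+t)$. By \eqref{eq:blocks} and Lemma~\ref{lem:prefix}, $X_T\times U\sim B\times H_g$. Neither $B$ nor $g$ depends on $U$. Taking $U$ to be a point, we also get $X_T\sim B\times H_g$.
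\end{proof}

\subsection{Matching the non-constant primes}

\begin{prop}\label{prop:suff}
Let $T,T'$ be trees with at least two points. If $\kappa(T)=\kappa(T')$ and $w_T=w_{T'}$ on non-constant primes, then $X_T\sim X_{T'}$.
\end{prop}

\begin{proof}
Write $T\cong H\times A$ and $T'\cong H'\times A'$ as in Lemma~\ref{lem:const}. Then $X_H\sim X_{H'}$ by Corollary~\ref{cor:homog}, and $w_A=w_{A'}$.

Let $\rho(t)=\lceil\sqrt t\,\rceil^2$. Since $\rho(t)=t+O(\sqrt t)$ for large $t$, there is $k_0$ such that $\rho$ is injective on the levels of $kA$ and on those of $kA'$ for all $k\ge k_0$. Put
$$
F=\prod_{k<k_0}kA,\qquad Y=\prod_{k\ge k_0}\rho(kA),
$$
and define $F',Y'$ from $A'$ in the same way. Then $X_A\sim F\times Y$ and $X_{A'}\sim F'\times Y'$. By \eqref{eq:relabel},
\begin{equation}\label{eq:diff}
\dv Y-\dv Y'=\sum_{\pi}\sum_t\big(\nu_A(t\pi)-\nu_{A'}(t\pi)\big)\sum_{k\ge k_0}\rho(kt\pi).
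\end{equation}
Here $\pi$ has level $1$, and we sum over the finitely many pairs $(\pi,t)$ for which $t\pi$ occurs in $\dv A$ or $\dv A'$.

Fix $\pi$. Choose $u_0$ larger than all the numbers $k_0t$, and so large that $\rho$ is injective on $u\Lambda(\pi)$ for $u>u_0$. Cut $(u_0,\infty)$ at the points $j^2/s$, where $j\in\N$ and $s\in\Lambda(\pi)$, into intervals $I_1,I_2,\ldots$ which are closed on the right. Only $O(\sqrt R)$ of these intervals meet $(0,R]$. For $u\in I_n$, the map $s\mapsto\rho(us)$ on $\Lambda(\pi)$ does not depend on $u$. Denote it by $\rho_n$.

The terms of \eqref{eq:diff} with this $\pi$ and with $kt\in I_n$ add up to $c_n\cdot\rho_n\pi$, where $c_n$ is an integer and
\begin{align*}
c_n&=\sum_t\big(\nu_A(t\pi)-\nu_{A'}(t\pi)\big)\Big(\frac{|I_n|}{t}+O(1)\Big)\\
&=|I_n|\big(w_A(\pi)-w_{A'}(\pi)\big)+O(1)=O(1).
\end{align*}
By Lemma~\ref{lem:quot} and \eqref{eq:relabel}, $\rho_n\pi=\dv(\rho_nV_\pi)-\dv(\rho_nU_\pi)$. The cardinalities of these two trees do not depend on $n$, and their levels are at least $\sup I_n$. There are only finitely many terms with $kt\le u_0$, and we apply Lemma~\ref{lem:quot} to each of them separately.

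Doing this for every $\pi$ and collecting the trees according to their signs, we obtain sparse products $U,U'$ such that $\dv Y-\dv Y'=\dv U'-\dv U$. By Lemma~\ref{lem:div}, $Y\times U\cong Y'\times U'$. The products $F'\times U$ and $F\times U'$ are also sparse. Using Proposition~\ref{prop:absorb} in the first and last steps, we conclude that
\begin{align*}
X_T&\sim X_T\times F'\times U\sim X_H\times F\times F'\times Y\times U\\
&\sim X_{H'}\times F\times F'\times Y'\times U'\sim X_{T'}\times F\times U'\sim X_{T'}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:coding}, we may replace $K$ and $K'$ by $X_D$ and $X_{D'}$. The implication (a)$\Rightarrow$(b) is immediate. Proposition~\ref{prop:nec} gives (b)$\Rightarrow$(c), and Proposition~\ref{prop:suff} gives (c)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cancel}]
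Order the coordinates of a product of separated sponges by their bases, keeping the order within each factor. The result is a separated sponge, and its digit tree is the product of the digit trees. By Lemma~\ref{lem:div}, $\kappa$ and $w$ are additive under products of trees. So either hypothesis implies condition (c) of Theorem~\ref{thm:main} for $K$ and $K'$.
\end{proof}

\section{Intermediate dimensions of carpets}\label{sec:carpet}

We need the following facts from Banaji and Kolossv\'ary \cite[Theorem~2.1 and Corollary~2.3]{BK}. Let $K$ be a carpet with non-uniform fibres. The function $\theta\mapsto\dim_\theta K$ is continuous and strictly increasing on $(0,1)$. It fails to be differentiable there exactly at the points $\gamma^{-1},\gamma^{-2},\ldots$. For $\gamma^{-1}<\theta<1$, their formula for $u=\dim_\theta K$ reads, in our notation,
\begin{equation}\label{eq:BK}
\dim_BK-u=\Big(\frac1\theta-1\Big)\sup_{s\in\R}\big(su-Q_K(s)\big),
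\end{equation}
where
$$
Q_K(s)=sP_K(0)+\frac{P_K(s)-P_K(0)}{\gamma}.
$$
We also use that an $\eta$-H\"older map increases intermediate dimensions by at most the factor $1/\eta$; see \cite[(1.1)]{BK}.

\begin{proof}[Proof of Theorem~\ref{thm:carpet}]
By the last remark, $K\sim K'$ implies that the intermediate dimensions agree.

Next we compute the invariants. The digit tree $D$ is the join at level $\log m$ of the trees $[N_j]_{\log n}$. Write $z_p$ for the variable of $(\log n,p)$. Factorise the polynomial \eqref{eq:poly} of $D$ as $c\,z^E\prod_ff^{\nu_f}$, where $c\in\N$ and the $f$ are non-constant. At $z_p=p^s$ the polynomial takes the value $\sum_jN_j^s$, and $z^E$ takes the value $N_0^s$ with $N_0=\gcd(N_1,\ldots,N_M)$.

The non-constant primes of level $1$ with non-zero weight are the pairs $(1,f)$, with $z_p$ read as the variable of $(\gamma,p)$. Their weights are $w_f=\nu_f/\log m$. Also, $\kappa(D)=\log c/\log m+\log N_0/\log n$. Hence
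\begin{align}
P_K(s)&=\frac{\log c+s\log N_0}{\log m}+\sum_fw_f\log f\big((p^s)_p\big),\label{eq:P}\\
\dim_HK&=\kappa(D)+\sum_fw_f\log f\big((p^{1/\gamma})_p\big).\label{eq:dimH}
\end{align}

Suppose that \eqref{eq:carpet} holds. By \eqref{eq:P} and Lemma~\ref{lem:indep}, applied with the numbers $\log p$, the two carpets have the same $w_f$ for every $f$. Since $\gamma=\gamma'$, this means that $w_D=w_{D'}$ on non-constant primes. Then \eqref{eq:dimH} gives $\kappa(D)=\kappa(D')$, and $K\sim K'$ by Theorem~\ref{thm:main}.

Finally, suppose that the intermediate dimensions agree. In particular, the Hausdorff and box dimensions agree, so either both carpets have uniform fibres or neither has. In the uniform case there are no non-constant primes, and $\kappa$ is the Hausdorff dimension by \eqref{eq:dimH}. Thus $K\sim K'$.

In the non-uniform case, the points of non-differentiability give $\gamma=\gamma'$. By \eqref{eq:BK}, the Legendre transforms of $Q_K$ and $Q_{K'}$ are finite and equal on an open interval. The functions $Q_K$ and $Q_{K'}$ are analytic and strictly convex. So they agree on an interval, and hence everywhere. It follows that $P_K-P_{K'}$ is affine. Thus \eqref{eq:carpet} holds, which completes the proof.
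\end{proof}

\end{document}
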